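\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\cBi}{\widehat{\mathrm{Bi}}}

\title{A Short Proof of the Centered Binomial Approximation\\
for Sums of Locally Dependent Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary sign argument is used to reprove R\"ollin's theorem on the
approximation of locally dependent lattice sums by a centered Binomial
distribution, in the total variation and local limit metrics. No Stein
equation is solved and no bounds on Stein solutions are needed. Under the
original hypotheses, the additive constant drops from $1.75$ to $0.75$ and the
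main term of the local bound is halved.
\end{abstract}

\section{Introduction}

A lattice random variable is at total variation distance $1$ from every normal
law, so a central limit theorem in this metric needs a discrete target.
R\"ollin \cite[Theorem~3.1]{R} showed that a centered, nearly symmetric
Binomial distribution serves this purpose for sums of locally dependent random
variables. His bound combines third moments with the smoothness of conditional
distributions, and it also covers point probabilities.

The proof in \cite{R} starts from the solution of the Binomial Stein equation
and imports two estimates for it from Ehm \cite{Ehm}, one for each metric. The
solution is then extended to the real line by quadratic interpolation and
expanded to second order. The mass outside the Binomial support needs a
separate tail estimate. Later theorems of this kind, such as those of Fang
\cite{Fang} for the discretized normal distribution and of Barbour, R\"ollin
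and Ross \cite{BRR} for the translated Poisson distribution, also rest on
estimates for the solution of a Stein equation.

We give a proof which works with the two mass functions directly and imports
no estimates. Let $u$ be their difference and $T$ the difference of their tail
first moments. Local dependence controls a combination $T-\kappa u$, and there
is no cancellation in this combination at points where $T$ and $u$ have
opposite signs. One summation by parts shows that these points alone control
both metrics. They automatically lie in the Binomial support, so there is no
tail to estimate. As there is no solution to interpolate either, it only
remains to shift one fixed tent function three times.

Several ingredients are borrowed. The formula for the tail first moments of
the Binomial goes back to de~Moivre; see Diaconis and Zabell \cite{DZ}. Total
variation bounds which compare a tail first moment with a density or mass
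function appear in Cacoullos, Papathanasiou and Utev \cite{CPU}, Papadatos and
Papathanasiou \cite{PP} and Goldstein and Xia \cite{GX}. The three shifts are
the usual decomposition under local dependence, as in Barbour, Karo\'nski and
Ruci\'nski \cite{BKR} and in \cite{R}, and the integral of the tent function
is what the interpolation of \cite{R} gives for a unit step. Our contribution
is the sign argument proving Lemma~\ref{lem:sign}, which we have not seen
elsewhere.

Section 2 compares an arbitrary lattice random variable with the Binomial.
Section 3 deduces R\"ollin's theorem and, as a supplement, its point process
version.

\subsection{Notation}

Let $L=\IZ+a$ for some $a\in\IR$; sums over $x$ or $y$ run over $L$. For
$f:L\to\IR$ put $\Delta f(x)=f(x+1)-f(x)$ and
\[
  N_1(f)=\sum_x|f(x)|,\qquad N_2(f)=\sum_x|\Delta f(x)|\le 2N_1(f).
\]
We identify distributions on $L$ with their mass functions, and write
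$z_+=\max\{z,0\}$. The total variation metric, the local limit metric and the
measures of smoothness used in \cite{R} then read
\[
  d_1(P,Q)=\sum_x\bigl(P(x)-Q(x)\bigr)_+,\qquad
  d_2(P,Q)=\max_x|P(x)-Q(x)|,
\]
and $D^l(P)=N_l(\Delta P)$ for $l=1,2$. Finally, $\cBi(n,p)$ is the Binomial
distribution translated to have mean zero, and $q=1-p$.

\subsection{Basic setup}

Throughout, $W$ is a random variable with values in $L$, mean $0$ and finite
variance $\sigma^2>1$. As in \cite{R}, we choose
\[
  n=\lceil4\sigma^2\rceil,\qquad t=\langle a+n/2\rangle/n,\qquad p=1/2-t,
\]
where $\langle\cdot\rangle$ is the fractional part. Then $-np\in L$, so that
$\pi:=\cBi(n,p)$ is a distribution on $L$. Its support is $L\cap[-np,nq]$ and
its variance is $v:=npq$.

\section{Random variables on a lattice}

No dependence structure is assumed in this section. We measure the distance of
$\law(W)$ from $\pi$ by means of the function
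\[
  K(x)=\IE\{W I[W>x]\}+(x/2-\sigma^2)\,\IP[W=x],\qquad x\in L.
\]

\begin{theorem}\label{th:lattice}
For $l=1,2$,
\[
  d_l\bigl(\law(W),\pi\bigr)\le\sigma^{-2}\bigl(N_l(K)/l+0.75\bigr).
\]
\end{theorem}

The constant $0.75$ only pays for the rounding in $n$ and $p$. The substance
is in the following lemma, which holds for all $n\ge1$ and $0<p<1$ with
$-np\in L$.

\begin{lemma}\label{lem:sign}
Let $R(x)=\IE\{W I[W>x]\}-(v-px)\,\IP[W=x]$ for $x\in L$. Then
\[
  v\,d_l\bigl(\law(W),\pi\bigr)\le N_l(R)/l,\qquad l=1,2.
\]
\end{lemma}

\begin{proof}
Put $u(x)=\IP[W=x]-\pi(x)$, so that $\sum_x u(x)=\sum_x xu(x)=0$. For
$x\in L\cup\{0\}$ define
\begin{align*}
  T(x)&=\sum_{y>x}y\,u(y), & \kappa(x)&=v-px   &&\text{if } x\ge0,\\
  T(x)&=\sum_{y<x}|y|\,u(y), & \kappa(x)&=v-q|x| &&\text{if } x\le0.
\end{align*}
The two lines agree at $0$ because $\sum_x xu(x)=0$. The Binomial recursion
$(v-px)\pi(x)=(v+q(x+1))\pi(x+1)$ yields, by telescoping, de~Moivre's identity
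$\sum_{y>x}y\pi(y)=(v-px)\pi(x)$. Hence $R(x)=\sum_{y>x}yu(y)-(v-px)u(x)$.
Using $\sum_y yu(y)=0$ when $x<0$, we can write this as
\begin{equation}\label{eq:R}
  R=T-\kappa u\quad\text{on } L,\qquad\text{where } 0\le v-\kappa(x)\le|x|.
\end{equation}
If $\kappa(x)<0$, then $x>nq$ or $x<-np$. In that case $\pi$ vanishes at $x$
and beyond, so $u(x)\ge0$ and $T(x)\ge0$. Therefore
\begin{equation}\label{eq:sign}
  T(x)u(x)<0\quad\Longrightarrow\quad\kappa(x)\ge0.
\end{equation}

For $x\in L\setminus\{0\}$ let $x'$ be the next point of $L\cup\{0\}$ in the
direction of the origin, so that $T(x')=T(x)+|x|u(x)$. If $\phi\ge0$ is
bounded and $\phi(0)=0$, summation by parts on each half-line gives
\begin{equation}\label{eq:abel}
  \sum_{x\ne0}\frac{\phi(x)-\phi(x')}{|x|}
  =\sum_{x\ne0}\frac{\phi(x)}{|x|(|x|+1)}\ge0.
\end{equation}
Note that \eqref{eq:R}, \eqref{eq:sign} and the two distances
$\sum_x u(x)_+$ and $\max_x|u(x)|$ are unaffected if $(u,T,R)$ is replaced by
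$(-u,-T,-R)$.

\smallskip
\emph{The case $l=1$.} By this symmetry we may assume $T(0)\le0$. For $x\ne0$
put
\[
  m(x)=u(x)_+ +\frac{T(x)_+-T(x')_+}{|x|}.
\]
With $b=u(x)$ and $c=T(x)/|x|$, this is $b_++c_+-(b+c)_+$. So $m(x)=0$ unless
$T(x)u(x)<0$, in which case $m(x)=\min\{|b|,|c|\}$ and, by \eqref{eq:R} and
\eqref{eq:sign},
\[
  |R(x)|=|T(x)|+\kappa(x)|u(x)|\ge\bigl(|x|+\kappa(x)\bigr)m(x)\ge v\,m(x).
\]
Thus \eqref{eq:abel} with $\phi=T_+$ gives
\[
  v\sum_{x\ne0}u(x)_+\le v\sum_{x\ne0}m(x)\le\sum_{x\ne0}|R(x)|.
\]
If $0\in L$, the remaining term is covered by $vu(0)=T(0)-R(0)\le|R(0)|$.

\smallskip
\emph{The case $l=2$.} We claim that $M:=\sup T\le\sup R$. Both $T$ and $R$
tend to $0$ at $\pm\infty$, so we may assume that $M>0$, and then $M$ is
attained. By \eqref{eq:R} and \eqref{eq:sign}, it suffices to find $x\in L$
with $T(x)=M$ and $u(x)<0$. If $T(0)<M$, take a maximizer $x$ nearest to the
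origin; then $|x|u(x)=T(x')-T(x)<0$. If $T(0)=M$, then \eqref{eq:abel} with
$\phi=M-T\not\equiv0$ gives $\sum_{x\ne0}u(x)>0$. As $\sum_x u(x)=0$, this
forces $0\in L$ and $u(0)<0$, and we take $x=0$.

By symmetry, also $\inf T\ge\inf R$. Now \eqref{eq:R} shows that
\[
  R(x)+vu(x)=T(x)+\bigl(v-\kappa(x)\bigr)u(x)
\]
lies between $T(x)$ and $T(x')$ (and equals $T(0)$ if $x=0$), hence in
$[\inf R,\sup R]$. So $v|u(x)|\le\sup R-\inf R$. This is at most $N_2(R)/2$,
because $R$ tends to $0$ at both ends of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lattice}]
We have $v=n/4-nt^2$, with $0\le n/4-\sigma^2<1/4$ and $0\le nt^2<1/n<1/4$.
Hence $|\sigma^2-v|\le1/4$. Also $t\,\IE|W|\le\sigma/n\le1/4$. Since
$R(x)-K(x)=(\sigma^2-v-tx)\IP[W=x]$, it follows that
$N_l(R-K)/l\le N_1(R-K)\le1/2$. As $d_l\le1$, Lemma~\ref{lem:sign} gives
\[
  \sigma^2d_l\le v\,d_l+1/4\le N_l(K)/l+3/4.\qedhere
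\]
\end{proof}

To relate this to Stein's method, note that $R(x)$ is the expectation of the
Binomial Stein operator applied to a unit step at $x$. The case $l=1$ of
Lemma~\ref{lem:sign} is thus a dual form of the known bound
$\|\Delta g\|\le1/(npq)$ on Stein solutions, which follows from \cite{Ehm}.

\section{Locally dependent random variables}

We now come to the main theorem, whose dependence structure is that of Chen
and Shao \cite{CS}. Let $W=\sum_{i\in J}\xi_i$ be as in the basic setup, with
$J$ finite and $\IE\xi_i=0$ for all $i$, and write $\xi_A=(\xi_j)_{j\in A}$.
Suppose that each $i$ has neighborhoods $A_i\subset B_i\subset J$ for which
$\xi_i$ is independent of $\xi_{J\setminus A_i}$ and $\xi_{A_i}$ is
independent of $\xi_{J\setminus B_i}$. Put
\[
  \eta_i=\sum_{j\in A_i}\xi_j,\qquad \tau_i=\sum_{j\in B_i}\xi_j,\qquad
  \gamma_i=\IE\{\xi_i\eta_i\}.
\]
As in \cite{R}, the statement presupposes that the $\gamma_i$ exist.

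\begin{theorem}\label{th:main}
For $l=1,2$,
\begin{equation}\label{eq:main}
  d_l\bigl(\law(W),\cBi(\lceil4\sigma^2\rceil,1/2-t)\bigr)
  \le\sigma^{-2}\Bigl(\frac1l\sum_{i\in J}\vartheta_{l,i}+0.75\Bigr),
\end{equation}
where
\begin{equation}\label{eq:theta}
\begin{split}
  \vartheta_{l,i}={}&
   \tfrac12\IE\bigl\{|\xi_i|\eta_i^2\,D^l(\law(W\mid\xi_i,\eta_i))\bigr\}\\
  &+\IE\bigl\{|\xi_i\eta_i(\tau_i-\eta_i)|\,
        D^l(\law(W\mid\xi_i,\eta_i,\tau_i))\bigr\}\\
  &+|\gamma_i|\,\IE\bigl\{|\tau_i|\,D^l(\law(W\mid\tau_i))\bigr\}.
\end{split}
\end{equation}
If $D^l(\law(W\mid\xi_{B_i}))\le c_{l,i}$ almost surely for a constant
$c_{l,i}$, then
\begin{equation}\label{eq:c}
  \vartheta_{l,i}\le c_{l,i}\bigl(\tfrac12\IE|\xi_i\eta_i^2|
  +\IE|\xi_i\eta_i(\tau_i-\eta_i)|+|\gamma_i|\,\IE|\tau_i|\bigr).
\end{equation}
\end{theorem}

This contains \cite[Theorem~3.1]{R}, which has the same $\vartheta_{l,i}$, but
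$1$ in place of $1/l$ and $1.75$ in place of $0.75$. For independent summands,
taking $A_i=B_i=\{i\}$ recovers \cite[Theorem~2.1]{R}.

For the proof, let $\Lambda(z)=(1-|z|)_+$ and
$H(z)=\int_{-\infty}^z\Lambda(s)\,ds$. For random variables $G$ and $X$ with
$G$ integrable, define a function on $L$ by
\[
  [G;X](x)=\IE\{G\,\Lambda(X-x)\}.
\]
Since $H$ equals $0$ at the negative integers, $1/2$ at zero and $1$ at the
positive integers,
\begin{equation}\label{eq:K}
  K(x)=\IE\{WH(W-x)\}-[\sigma^2;W](x).
\end{equation}
The next lemma gives the cost of shifting the second argument of a bracket.

\begin{lemma}\label{lem:shift}
Let $U$ take values in $L$, and let $G$, $Y$, $Z$ be measurable with respect
to a $\sigma$-field $\mathcal F$, with $G$ integrable. Then
\[
  N_l\bigl([G;U-Y]-[G;U-Z]\bigr)
  \le\IE\bigl\{|G(Y-Z)|\,D^l(\law(U\mid\mathcal F))\bigr\}.
\]
\end{lemma}

\begin{proof}
By conditioning on $\mathcal F$ and the triangle inequality, we may take $G=1$
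and $Y,Z$ constant. Let $P=\law(U)$. For $k\in\IZ$ and $k\le s\le k+1$,
\[
  [1;U-s](x)=P(x+k)+(s-k)\,\Delta P(x+k).
\]
Thus the path $s\mapsto[1;U-s]$ is continuous and piecewise linear, and its
speed with respect to $N_l$ is $N_l(\Delta P)=D^l(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
As $\xi_i$ is centered and independent of $W-\eta_i$, we have
$\sigma^2=\sum_i\gamma_i$ and
\begin{align*}
  \IE\{\xi_iH(W-x)\}
  &=\IE\bigl\{\xi_i\bigl(H(W-x)-H(W-\eta_i-x)\bigr)\bigr\}\\
  &=\int_0^1[\xi_i\eta_i;W-s\eta_i](x)\,ds.
\end{align*}
Moreover, $\xi_i\eta_i$ is a function of $\xi_{A_i}$ (if $i\notin A_i$, then
$\xi_i=0$ almost surely), so it is independent of $W-\tau_i$. Hence
$[\xi_i\eta_i;W-\tau_i]=[\gamma_i;W-\tau_i]$, and \eqref{eq:K} becomes
\begin{align*}
  K=\sum_{i\in J}\Bigl\{
   &\int_0^1\bigl([\xi_i\eta_i;W-s\eta_i]-[\xi_i\eta_i;W-\eta_i]\bigr)\,ds\\
   &+\bigl([\xi_i\eta_i;W-\eta_i]-[\xi_i\eta_i;W-\tau_i]\bigr)
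    +\bigl([\gamma_i;W-\tau_i]-[\gamma_i;W]\bigr)\Bigr\}.
\end{align*}
Apply Lemma~\ref{lem:shift} to the three differences, conditioning on
$(\xi_i,\eta_i)$, on $(\xi_i,\eta_i,\tau_i)$ and on $\tau_i$, respectively.
Since $\int_0^1(1-s)\,ds=1/2$, the resulting bounds are exactly the three
terms of \eqref{eq:theta}. So $N_l(K)\le\sum_i\vartheta_{l,i}$, and
Theorem~\ref{th:lattice} gives \eqref{eq:main}.

Finally, each conditional law in \eqref{eq:theta} is a mixture of the laws
$\law(W\mid\xi_{B_i})$. As $D^l$ is convex, \eqref{eq:c} follows.
\end{proof}

The point process version \cite[Theorem~3.3]{R} comes from the same shifts.
Let $\Phi$ be a simple point process on a Polish space $J$, with finite mean
measure $\mu$ and Palm processes $\Phi_\alpha$, and let $W=\Phi(J)-\mu(J)$ be
as in the basic setup. Let $A_\alpha\subset B_\alpha\subset J$ be measurable
sets, depending measurably on $\alpha\in J$. Suppressing $\alpha$, write
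$W,\eta,\tau$ for the values of $\Phi-\mu$ on $J,A_\alpha,B_\alpha$, and
$W^*,\eta^*,\tau^*$ for those of $\Phi_\alpha-\mu$. Assume for every $\alpha$
that $\eta$ is independent of $W-\tau$, that $\eta^*$ is independent of
$W^*-\tau^*$, and that
\begin{equation}\label{eq:palm}
  \law(W^*-\eta^*)=\law(W-\eta),\qquad \law(W^*-\tau^*)=\law(W-\tau).
\end{equation}
Only the first of these equalities is displayed in \cite{R}, but the proof
there uses both. They hold whenever $\Phi_\alpha$ and $\Phi$ have the same law
outside $A_\alpha$.

\begin{theorem}
Put $\gamma=\IE\eta^*$ and
\[
  e_l=\tfrac12\IE\bigl\{\eta^2D^l(\law(W\mid\eta))\bigr\}
      +\IE\bigl\{|\eta(\tau-\eta)|\,D^l(\law(W\mid\eta,\tau))\bigr\},
\]
and define $e_l^*$ likewise from $W^*,\eta^*,\tau^*$. Then \eqref{eq:main}
holds with $\sum_i\vartheta_{l,i}$ replaced by
\begin{equation}\label{eq:pp}
  \int_J\Bigl(e_l^*+e_l
  +|\gamma|\,\IE\bigl\{|\tau|\,D^l(\law(W\mid\tau))\bigr\}\Bigr)\,\mu(d\alpha).
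\end{equation}
\end{theorem}

\begin{proof}
By the definition of the Palm processes,
$\IE\{Wf(W)\}=\int(\IE f(W^*)-\IE f(W))\,d\mu$. Take $f(w)=w$ and
$f(w)=H(w-x)$, and use the first equality in \eqref{eq:palm}. This gives
$\sigma^2=\int\gamma\,d\mu$ and, by \eqref{eq:K},
\[
  K=\int_J\Bigl\{\int_0^1[\eta^*;W^*-s\eta^*]\,ds
     -\int_0^1[\eta;W-s\eta]\,ds-[\gamma;W]\Bigr\}\,d\mu.
\]
Shift the three terms as before, to $[\eta^*;W^*-\tau^*]$, $[\eta;W-\tau]$ and
$[\gamma;W-\tau]$. By Lemma~\ref{lem:shift}, the total cost in $N_l$ is at
most \eqref{eq:pp}. By independence and \eqref{eq:palm}, the second of the
shifted terms vanishes and the other two cancel. Hence $N_l(K)$ is at most
\eqref{eq:pp}, and Theorem~\ref{th:lattice} applies.
\end{proof}

\end{document}
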